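\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Br}{\mathbf{r}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\By}{\mathbf{y}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\sqf}{\operatorname{sqf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Rational points on $\bP^1$ with three half points]
{An elementary count of rational points on $\bP^1$ with three half points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nasserden and Xiao showed that the projective line with three half points has
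$\asymp T^{1/2}(\log T)^3$ rational points of stacky height at most $T$. We
give a short, self-contained proof. It uses no character sums, and its deepest
ingredient is Minkowski's convex body theorem.
\end{abstract}

\maketitle

\section{Introduction}

The Batyrev--Manin conjecture counts rational points on Fano varieties, and
Malle's conjecture counts number fields. Ellenberg, Satriano and Zureick-Brown
\cite{ESZB} brought the two under one conjecture by defining heights on
algebraic stacks. A test case belonging to neither classical setting is the
stacky curve $\bP^1_{2,2,2}$, the projective line with half points at $0$, $-1$
and $\infty$. For coprime integers $a,b$ with $ab(a+b)\ne0$, the square of the
anticanonical height of the point $(a:b)$ is
\[
H(a,b)=\sqf(|a|)\sqf(|b|)\sqf(|a+b|)\max\{|a|,|b|\},
\]
where $\sqf(n)$ is $n$ divided by its largest square factor.

Extracting the square factors of $a$, $b$ and $a+b$ leads to the equation
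\begin{equation}\label{eq}
x_1y_1^2+x_2y_2^2=x_3y_3^2 .
\end{equation}
As in \cite{NX}, let $N(T)$ be the number of $\Bx,\By\in\bZ_{\ne0}^3$
satisfying \eqref{eq} for which the $x_i$ are square-free and pairwise coprime,
the $y_i$ are pairwise coprime, and
\[
x_1>0,\qquad x_1y_1^2\ge|x_2y_2^2|,\qquad |(x_1y_1)^2x_2x_3|\le T .
\]
The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[Nasserden--Xiao {\cite[Theorem 1.2]{NX}}]\label{MT}
There are constants $C_1,C_2,T_0>0$ such that, whenever $T>T_0$,
\[
C_1T^{1/2}(\log T)^3<N(T)<C_2T^{1/2}(\log T)^3 .
\]
\end{theorem}

The upper bound is the harder half. One regards \eqref{eq} as a linear equation
in $\Bx$ when $|x_1x_2x_3|$ is large, and as a conic in $\By$ when it is small.
The points of a conic are spread over as many as $d(|x_1x_2x_3|)$ lattices. To
obtain the right power of $\log T$, one needs the number of lattices to be
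bounded on average, and this is true only because most conics have no rational
point.

Nasserden and Xiao estimate this average by expanding the solubility condition
in Jacobi symbols. Following Guo and Fouvry--Kl\"uners, they then apply
bilinear character sum estimates and the Siegel--Walfisz theorem. Earlier,
Browning \cite{Br} and Le Boudec \cite[Lemma 4]{LB} had used the same two
fibrations to count solutions of \eqref{eq} in boxes. Both rely on
\cite[Proposition 1]{Br}, whose proof uses the large sieve, the
P\'olya--Vinogradov inequality and Heath-Brown's estimate for real character
sums. It is recorded in \cite{NX2} that Le Boudec also obtained
Theorem~\ref{MT} independently, in a private communication which we have not
seen.

Our observation is that \emph{the linear case already bounds the number of
lattices}. By Minkowski's theorem, each lattice contains a solution $\By$ of
\eqref{eq} which is just small enough to be counted by the linear method. This
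solution nearly determines the lattice. One lemma, applied twice, therefore
does the work of all the character sums.

We have not found this step in the literature, but the tools are known. Besides
the two fibrations, we use the lattices from the geometric proof of Legendre's
theorem \cite{DH}, and we find a small zero in them by the method of Cochrane
and Mitchell \cite{CM}. For general ternary forms, Heath-Brown \cite{HB2} has
divided the zeros into classes and shown that each class has a small member.
The estimates we prove for a single line and a single conic are elementary
versions of \cite[Lemma 3]{HB1} and \cite[Corollary 2]{BHB}. For the lower
bound we keep the region chosen in \cite{NX}, and sieve it with a union bound.

\subsection{Organization of the paper}
Section~\ref{sec:red} removes the signs from the problem.
Section~\ref{sec:count} proves Theorem~\ref{MT}: the upper bound in
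\S\S\ref{sec:upper}--\ref{sec:sol} and the lower bound in \S\ref{sec:lower}.
The main step is Proposition~\ref{prop}.

\subsection*{Notation}
We write $\bN$ for the positive integers, $d$ for the divisor function and
$\varphi$ for Euler's function. The letter $p$ denotes a prime. An integer
vector is primitive if its coordinates have greatest common divisor $1$. All
implied constants are absolute, and $T$ is large.

\section{Heights of positive solutions}\label{sec:red}

For $\Bx,\By\in\bN^3$ we use throughout the abbreviations
\[
a=x_1y_1^2,\quad b=x_2y_2^2,\quad c=x_3y_3^2,\qquad
D=x_1x_2x_3,\quad Y=y_1y_2y_3 .
\]
Call $(\Bx,\By)\in\bN^3\times\bN^3$ a \emph{solution} if $a+b=c$, the integer
$D$ is square-free, and $\By$ is primitive. Its \emph{height} is $Dc$. Let
$M(T)$ be the number of solutions of height at most $T$.

If $D$ is square-free and a primitive $\By\in\bZ^3$ satisfies \eqref{eq}, then
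\begin{equation}\label{coprime}
\text{the three terms of \eqref{eq} are pairwise coprime.}
\end{equation}
Indeed, a prime $p$ dividing two terms divides all three. It divides at most
one $x_i$, so it divides two of the $y_i$. Then $p^2$ divides the remaining
term, so $p$ divides the third $y_i$ as well, a contradiction.

Every pair counted by $N(T)$ has $x_3>0$. If $x_2<0$, rewrite \eqref{eq} as
$|x_2|y_2^2+x_3y_3^2=x_1y_1^2$. Up to the signs of the $y_i$, these pairs
correspond exactly to the solutions of height at most $T$. If $x_2>0$, then
$x_3y_3^2\le2x_1y_1^2$, and dropping the signs of the $y_i$ gives a solution of
height at most $2T$. Hence
\[
8M(T)\le N(T)\le16M(2T),
\]
and it is enough to prove that $M(T)\asymp T^{1/2}(\log T)^3$.

\section{Counting rational points on $\bP^1_{2,2,2}$}\label{sec:count}

The factor $(\log T)^3$ will arise from the sizes of $x_1,x_2,x_3$ in the upper
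bound, and from the sizes of $y_1,y_2,y_3$ in the lower bound.

\subsection{Upper bounds}\label{sec:upper}
A solution of height at most $T$ has $x_i\le T$. So $\Bx$ lies in one of
$O((\log T)^3)$ boxes
\begin{equation}\label{box}
X_i/2<x_i\le X_i\quad(i=1,2,3),\qquad X_i\in\{1,2,4,\dots\}.
\end{equation}
Put $X=X_1X_2X_3$, so that $X/8<D\le X$. We show that each box contributes
$O(T^{1/2})$ to $M(T)$, apart from a small exceptional family. The linear case
is $X\ge T^{1/2}$ and the quadratic case is $X<T^{1/2}$.

\subsubsection{The linear case}
The divisibility conditions in the next lemma are needed only for its second
application, in \S\ref{sec:sol}.

\begin{lemma}\label{lin}
Let $\eta>0$, let $e_1,e_2,e_3\in\bN$, and put $e=e_1e_2e_3$. The number of
solutions with $c\le\eta^2D$, and with $x_i\le X_i$ and $e_i\mid x_i$ for
$i=1,2,3$, is
\[
\ll(\eta^3+\eta/e)X .
\]
\end{lemma}

\begin{proof}
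Fix $\By$, and suppose that it occurs in $\nu\ge1$ of these solutions. By
\eqref{coprime}, the three integers $e_iy_i^2$ are pairwise coprime, and the
$\nu$ points $(a,b)$ are primitive and so have distinct slopes. For two of the
points, the non-zero integer
\[
ab'-a'b=ac'-a'c
\]
is divisible by each $e_iy_i^2$, and hence by $eY^2$.

Put $A_i=X_iy_i^2$. The points lie in the rectangle
$[0,\min(A_1,A_3)]\times[0,\min(A_2,A_3)]$. Its area is at most each of
$A_1A_2$, $A_1A_3$ and $A_2A_3$, and hence at most their geometric mean
$(XY^2)^{2/3}$. Order the points by slope. Together with the origin,
consecutive points span $\nu-1$ triangles in the rectangle, with disjoint
interiors and each of area at least $eY^2/2$. Therefore
\[
\nu\le1+2e^{-1}X^{2/3}Y^{-2/3}.
\]

Since $x_iy_i^2\le c\le\eta^2D$, we have $y_i\le R_i:=\eta(X/X_i)^{1/2}$, and
$R_1R_2R_3=\eta^3X$. Sum over $\By$, using $\sum_{y\le R}y^{-2/3}\le3R^{1/3}$.
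The total is at most
\[
\eta^3X+54e^{-1}X^{2/3}(\eta^3X)^{1/3}=(\eta^3+54\eta/e)X. \qedhere
\]
\end{proof}

Suppose that $X\ge T^{1/2}$. A solution of height at most $T$ in the box
\eqref{box} has $c\le T/D\le\eta^2D$, where $\eta=8T^{1/2}/X\le8$. By
Lemma~\ref{lin} with $e=1$, the box contributes $O(\eta X)=O(T^{1/2})$.

\subsubsection{The quadratic case}
Fix $\Bx\in\bN^3$ with $D$ square-free. Put $(s_1,s_2,s_3)=(x_1,x_2,-x_3)$ and
\[
B(\Bu,\Bv)=s_1u_1v_1+s_2u_2v_2+s_3u_3v_3,
\]
so that \eqref{eq} reads $B(\By,\By)=0$. Each prime $p\mid D$ divides exactly
one $x_i$. Given $p$, let $j<k$ denote the other two indices, and consider the
congruence
\begin{equation}\label{root}
s_jr^2+s_k\equiv0\pmod p .
\end{equation}
It has at most two roots. A \emph{type} for $\Bx$ is a choice
$\Br=(r_p)_{p\mid D}$ of one root for each $p\mid D$. Let $\rho(\Bx)$ be the
number of types, so that $\rho(\Bx)\le d(D)$. Each type defines a lattice of
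index $D$ in $\bZ^3$, namely
\[
\Lambda_{\Br}=\{\Bz\in\bZ^3:\ z_j\equiv r_pz_k \ (\mathrm{mod}\ p)
\text{ for all }p\mid D\}.
\]
For $\Bu,\Bv\in\Lambda_{\Br}$ and $p\mid D$ we have
$B(\Bu,\Bv)\equiv(s_jr_p^2+s_k)u_kv_k\equiv0\pmod p$. Thus
\begin{equation}\label{div}
D\mid B(\Bu,\Bv)\qquad\text{for all }\Bu,\Bv\in\Lambda_{\Br}.
\end{equation}
If $\By\in\bZ^3$ is primitive and $B(\By,\By)=0$, then for each $p\mid D$ we
have $p\nmid y_k$ by \eqref{coprime}, and $y_j/y_k$ is a root of \eqref{root}.
So $\By\in\Lambda_{\Br}$ for exactly one $\Br$, which we call the type of $\By$.

\begin{lemma}\label{quad}
Given $\Bx$ and a type $\Br$, at most $1+2T^{1/2}/D$ solutions $(\Bx,\By)$ of
height at most $T$ have $\By\in\Lambda_{\Br}$.
\end{lemma}

\begin{proof}
Attach to each such solution the point $P=(\sqrt{a/c},\sqrt{b/c})$, which lies
on a quarter of the unit circle. Distinct solutions give distinct points, since
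$a/c$ is in lowest terms. For two of them,
\[
0<|P-P'|^2=2-2\,\frac{\sqrt{aa'}+\sqrt{bb'}}{\sqrt{cc'}}
=\frac{-2B(\By,\By')}{\sqrt{cc'}} .
\]
By \eqref{div} the last numerator is at least $2D$, while $c,c'\le T/D$. So the
points are at least $DT^{-1/2}$ apart, on an arc of length $\pi/2<2$.
\end{proof}

When $X<T^{1/2}$, it follows that each $\Bx$ in the box \eqref{box} contributes
at most
\begin{equation}\label{fibre}
3T^{1/2}\rho(\Bx)/D
\end{equation}
to $M(T)$. Call $\Bx$ \emph{exceptional} if it has the form $(n,1,1)$ or
$(1,n,1)$. Over all boxes with $X<T^{1/2}$, the exceptional $\Bx$ contribute
\[
\ll T^{1/2}\sum_{n\le T}\frac{d(n)}n\ll T^{1/2}(\log T)^2 .
\]
For the other $\Bx$ we need the average of $\rho$.

\subsection{Counting soluble ternary quadratic forms}\label{sec:sol}
We use Minkowski's theorem in the following form: a convex set in $\bR^3$,
symmetric about the origin and of volume greater than $8m$, contains a non-zero
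point of every subgroup of $\bZ^3$ of index at most $m$.

\begin{proposition}\label{prop}
The sum of $\rho(\Bx)$ over all non-exceptional $\Bx\in\bN^3$ with $D$
square-free and $x_i\le X_i$ for $i=1,2,3$ is $O(X)$.
\end{proposition}

\begin{proof}
Take such an $\Bx$ and a type $\Br$. We first find a small zero in
$\Lambda_{\Br}$. By \eqref{div}, the map $\Bz\mapsto B(\Bz,\Bz)/D \bmod 2$ is a
homomorphism $\Lambda_{\Br}\to\bZ/2\bZ$. Its kernel has index at most $2D$ in
$\bZ^3$. The cylinder
\[
x_1z_1^2+x_2z_2^2<2D,\qquad x_3z_3^2<2D
\]
has volume $4\sqrt2\,\pi D>16D$, so it contains a non-zero point $\Bz$ of the
kernel. Then $B(\Bz,\Bz)$ is a multiple of $2D$ of absolute value less than
$2D$, and so it vanishes.

Choose one such $\Bz$, and write $\Bz=g\Bw$ with $g\in\bN$ and $\Bw$ primitive.
Clearly $w_3\ne0$. If $w_1=0$, then $x_2=x_3=1$ by \eqref{coprime}, and if
$w_2=0$, then $x_1=x_3=1$. Since $\Bx$ is not exceptional,
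$(\Bx,(|w_1|,|w_2|,|w_3|))$ is a solution.

Let $\Br'$ be the type of $\Bw$, and let $e$ be the product of the primes
$p\mid D$ at which $r_p\ne r_p'$. For each of these primes,
\[
r_p\,gw_k\equiv gw_j\equiv r_p'\,gw_k\pmod p
\qquad\text{and}\qquad p\nmid w_k,
\]
so $p\mid g$. Hence $e\le g$, and
\[
x_3w_3^2<2D/e^2 .
\]
Put $e_i=\gcd(e,x_i)$, so that $e=e_1e_2e_3$. Our solution is then one of those
counted in Lemma~\ref{lin}, with $\eta=\sqrt2/e$.

The data $\Bx$, $\Bw$, $e$ determine $\Br$: we have $r_p=r_p'$ if $p\nmid e$,
and $r_p$ is the other root of \eqref{root} if $p\mid e$. Allowing for the
eight choices of signs in $\Bw$, the number of pairs $(\Bx,\Br)$ is therefore
\[
\ll\sum_{e_1,e_2,e_3\ge1}\frac{X}{(e_1e_2e_3)^2}\ll X. \qedhere
\]
\end{proof}

Since $D>X/8$, Proposition~\ref{prop} and \eqref{fibre} show that the
non-exceptional $\Bx$ in a box with $X<T^{1/2}$ contribute $O(T^{1/2})$.
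Summing over all boxes, we obtain
\[
M(T)\ll T^{1/2}(\log T)^3 .
\]

\subsection{Lower bounds}\label{sec:lower}
We dispose of the primes $2$ and $3$ by a congruence. For the others a union
bound suffices, because
\[
\sigma:=\sum_{p\ge5}\frac1{p^2}
<\frac1{4\cdot6}+\frac1{6\cdot8}+\frac1{8\cdot10}+\dots=\frac18 .
\]
Let $I$ be the set of positive integers $y\le T^{1/48}$ prime to $6$. Fix
pairwise coprime $y_1,y_2,y_3\in I$, and put
\[
Z=\tfrac12T^{1/4}Y^{1/2},\qquad q=12Y^2,\qquad n=\lfloor Z/q\rfloor .
\]
Since $Y\le T^{1/16}$, we have
\begin{equation}\label{size}
n\asymp T^{1/4}Y^{-3/2},\qquad Z^{1/2}/n\ll T^{-1/8}Y^{7/4}\le T^{-1/64}.
\end{equation}

Consider the integer pairs with $1\le a,b\le qn$ and
\[
a\equiv b\equiv1 \ (\mathrm{mod}\ 12),\qquad
y_1^2\mid a,\quad y_2^2\mid b,\quad y_3^2\mid a+b,\qquad \gcd(a,b,Y)=1 .
\]
Modulo $y_i^2$ these conditions allow $\varphi(y_i^2)$ pairs. By the Chinese
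remainder theorem, our pairs fill $Y\varphi(Y)$ residue classes modulo $q$, each
of which forms an $n\times n$ grid. Put $c=a+b$ and
$\Bx=(a/y_1^2,\,b/y_2^2,\,c/y_3^2)$. Then
\[
Dc=abc^2/Y^2\le4Z^4/Y^2\le T .
\]
So $(\Bx,\By)$ is counted by $M(T)$ unless, for some prime $p$, either
$p\mid\gcd(a,b)$ or $p^2$ divides some $x_i$. The congruence modulo $12$ forces
$p\ge5$. We count these failures in one grid.

If $p\mid\gcd(a,b)$, then $p\le Z$ and $p\nmid q$. For a given $p$ this happens
at no more than $(n/p+1)^2$ points.

If $p^2\mid x_i$, then $p\le(2Z)^{1/2}$. Also $p\nmid Y/y_i$, since otherwise
$p$ would divide two of $a,b,c$, and hence $\gcd(a,b,Y)$. Along each line of the
grid in a suitable coordinate direction, $x_i$ runs through an arithmetic
progression with difference $q/y_i^2$, which is prime to $p$. For given $p$ and
$i$, this failure thus happens at no more than $n(n/p^2+1)$ points.

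The number of failures in the grid is therefore at most
\[
4\sigma n^2+O(nZ^{1/2}+Z),
\]
which is less than $2n^2/3$ for large $T$, by \eqref{size}. Hence $\By$ occurs
in at least $Y\varphi(Y)n^2/3\gg T^{1/2}\varphi(Y)/Y^2$ solutions of height at
most $T$. Define $f(\By)=\varphi(Y)/Y$ if the $y_i$ are pairwise coprime, and
$f(\By)=0$ otherwise. We have shown that
\begin{equation}\label{low}
M(T)\gg T^{1/2}\sum_{\By\in I^3}\frac{f(\By)}{y_1y_2y_3}.
\end{equation}

For every $\By\in I^3$,
\[
f(\By)\ge1-\sum_i\sum_{p\mid y_i}\frac1p-\sum_{i<j}\ \sum_{p\mid\gcd(y_i,y_j)}1 .
\]
Put $L=\sum_{y\in I}1/y$, so that $L\gg\log T$. The multiples of a prime
$p\ge5$ contribute at most $L/p$ to $L$. The sum in \eqref{low} is therefore at
least
\[
L^3-3\sigma L^3-3\sigma L^3\ge L^3/4 .
\]
Thus $M(T)\gg T^{1/2}(\log T)^3$, and Theorem~\ref{MT} is proved. \qed

\end{document}
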